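# The asymptotic repetition threshold of balanced sequences over large alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least asymptotic critical exponent $RTB^*(d)$ of a balanced sequence on $d$ letters was known only for $d\le10$. We determine it for more than 55% of the even $d$ and for a positive proportion of the odd $d$. In particular, we prove the conjecture of Dvořáková and Pelantová that a colouring of the Fibonacci sequence is optimal for infinitely many even $d$. We also show that this colouring is not optimal for more than 34% of the even $d$. For all sufficiently large remaining $d$, we determine $RTB^*(d)-1$ to within 5%.

## 1. Introduction

A sequence $\mathbf w$ is *balanced* if the numbers of occurrences of any letter in two factors of equal length differ by at most one. Let $\ell(x)$ be the supremum of those $\ell$ such that $w_k=w_{k+x}$ for $\ell$ consecutive indices $k$. The *asymptotic critical exponent* of $\mathbf w$ is
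$$E^*(\mathbf w)=1+\limsup_{x\to\infty}\ell(x)/x .$$
Let $RTB^*(d)$ be the infimum of $E^*$ over balanced sequences on a $d$-letter alphabet. Put
$$c_d=2^{d-2}\,(RTB^*(d)-1),\qquad \tau=\tfrac{1+\sqrt5}2,\qquad \lambda=1+\sqrt2 .$$
For $r>0$ define
$$\varphi(r)=\frac{\tau^2\,r}{\max\{h\in\tau^{\mathbb Z}:h\le r\}},\qquad 
\psi(r)=\frac{(2+\sqrt2)\,r}{\max\{h\in\lambda^{\mathbb Z}\cup\sqrt2\,\lambda^{\mathbb Z}:h\le r\}} .$$
Set $f_d=\varphi(2^{(d-2)/2})$ for even $d$ and $f_d=\infty$ for odd $d$. Set $g_d=\psi(2^{(d-2)/2})$ for all $d$.

### Previous results

Dvořáková, Opočenská and Pelantová [6] computed $RTB^*(d)$ for $d\le10$ and proved $c_d\ge1$.

Dvořáková and Pelantová [7] coloured the Fibonacci sequence to obtain $c_d\le f_d<\tau^3\approx4.236$ for even $d$. They deduced $c_d<2\tau^3\approx8.472$ for odd $d$. They observed that $c_d=f_d$ for $d=2,4,8$ and conjectured that equality holds for infinitely many even $d$.

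To my knowledge these are the best previous results; see the survey in [5].

### New results

**Theorem A.** For every $d\ge2$ we have $c_d\le\min(f_d,g_d)$ and
$$\min(c_d,\ 3.45)=\min(f_d,\ g_d,\ 3.45).$$

**Theorem B.** We have
$$\limsup_{d\to\infty}c_d\le\frac{169+\sqrt{14401}}{80}<3.613,\qquad 
\limsup_{d\text{ even}}c_d\le\frac{865+\sqrt{467857}}{432}<3.586 .$$

**Corollary C.** Densities below are taken within a parity class.

1. The conjecture of [7] is true: $c_d=f_d$ on a set of even $d$ of density greater than $0.55$. However, $c_d<f_d$ on a set of even $d$ of density greater than $0.34$.
2. We have $c_d=g_d$ on a set of odd $d$ of density greater than $0.023$.
3. We have $\tau^2\le c_d<3+2\sqrt2$ for all $d$, and $c_d\ge2+\sqrt2$ for odd $d$. Both lower bounds are asymptotically sharp:
$$\liminf_{d\text{ even}}c_d=\tau^2,\qquad\liminf_{d\text{ odd}}c_d=2+\sqrt2 .$$
4. For every sufficiently large $d$, either $c_d=\min(f_d,g_d)$ or $3.45\le c_d<3.613$.

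Here are some of the new exact values.

| $d$ | 12 | 16 | 18 | 22 | 26 | 31 |
|---|---|---|---|---|---|---|
| $RTB^*(d)-1$ | $2^{-5}\tau^{-5}$ | $2^{-7}\tau^{-8}$ | $2^{-8}\tau^{-9}$ | $2^{-10}\tau^{-12}$ | $2^{-12}\tau^{-15}$ | $\sqrt2\,2^{-15}\lambda^{-10}$ |

The exact value of $c_d$ remains open when $d>10$ and $\min(f_d,g_d)>3.45$.

We express $E^*$ through a pair of plane lattices (§2) and evaluate it for quadratic slopes (§3). We then show that a small exponent forces the pair to come from $\mathbb Q(\sqrt5)$ or $\mathbb Q(\sqrt2)$ (§§4–5). Theorem B uses quadratic fields in which $2$ splits (§6). No computer search is used.

## 2. A lattice formula

### Colourings

A *constant gap sequence* is a periodic sequence in which each letter occupies one residue class. Its least period is the least common multiple of the moduli.

Let $\alpha\in(0,1)$ be irrational, let $\vartheta\in[0,1)$, and put $S(k)=\lfloor k\alpha+\vartheta\rfloor$. The associated Sturmian sequence has $\mathtt a$ at position $k$ if $S(k+1)-S(k)=1$, and $\mathtt b$ otherwise. Replace its subsequences of $\mathtt a$'s and $\mathtt b$'s by constant gap sequences on disjoint alphabets, with least periods $P$ and $P'$. We call the result a *colouring*, and we put $N=PP'$.

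We use two published theorems.

* **Hubert [8].** The recurrent aperiodic balanced sequences are exactly the colourings of Sturmian sequences by two constant gap sequences on disjoint alphabets. (After deleting a prefix, every Sturmian sequence has the form above.)
* **Simpson [10, Corollary 2].** A partition of $\mathbb Z$ into residue classes whose moduli have least common multiple $\prod p^{e_p}$ has at least $1+\sum e_p(p-1)$ classes.

Suppose a colouring has at most $d$ letters and $N=\prod p^{e_p}$. Simpson's theorem gives $\sum e_p(p-1)\le d-2$. Since $p\le\frac34\,2^{p-1}$ for odd primes $p$,
$$N=2^{d-2}\quad\text{or}\quad N\le\tfrac34\,2^{d-2}.\tag{1}$$
Conversely, $k\mapsto\min(v_2(k),e)$ is a constant gap sequence with $e+1$ letters and period $2^e$. Here $v_2$ is the $2$-adic valuation.

### Lattice triangles

Associate with a colouring the lattices
$$L=\{(x,\,x\alpha-m):x,m\in\mathbb Z\},\qquad 
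\Lambda=\{(x,\,x\alpha-m):P\mid m,\ P'\mid x-m\}.$$
The lattice $L$ has covolume $1$, and $\Lambda$ has index $N$ in $L$.

A *triangle* of a lattice is a nondegenerate triangle with vertices in that lattice. Its *width* and *height* are the lengths of its projections on the $x$- and $y$-axes. Let $R(h)$ be the least width of a triangle of $L$ of height at most $h$. The function $R$ is nonincreasing.

A basis $\{e_1,e_2\}$, with $e_i=(x_i,y_i)$, is *positive* if $x_1,x_2>0$ and $y_1y_2<0$. We identify it with the triangle with sides $e_1,e_2,e_1+e_2$. This triangle has width $x_1+x_2$ and height $\max|y_i|$. Its *successor* is obtained by replacing the taller basis vector by $e_1+e_2$.

Starting from $\{(1,\alpha),(1,\alpha-1)\}$ and taking successors gives the *chain* of $L$. Along the chain, widths increase and heights decrease to $0$. The predecessor of $\{e_1,e_2\}$ has width $\max x_i$ and height $|y_1|+|y_2|$.

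**Lemma 1.**

(a) In any lattice, a triangle narrower than a positive basis $\{e_1,e_2\}$ has height at least $|y_1|+|y_2|$.

(b) For $0<h<1$, $R(h)$ is the width of the first triangle of the chain with height at most $h$. It is also the least $n$ such that $0,\alpha,\dots,(n-1)\alpha$ cut $\mathbb R/\mathbb Z$ into arcs of length at most $h$.

*Proof.* (a) The three sides are pairwise nonparallel, so one of them is $ae_1+be_2$ with $ab\neq0$. The bound on the width forces $ab<0$, which gives the bound on the height.

(b) The first assertion follows from (a). For the second we use the three-gap theorem [1]. It says that, for a basis in the chain and $\max x_i<n\le x_1+x_2$, the $n$ points determine

* $n-x_i$ arcs of length $|y_i|$, for $i=1,2$, and
* $x_1+x_2-n$ arcs of length $|y_1|+|y_2|$.

So the longest arc has the height of the last triangle of the chain with width at most $n$. ∎

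The next formula is a geometric counterpart of the return-word formula of [4].

**Proposition 2.** Every colouring $\mathbf w$ satisfies
$$E^*(\mathbf w)-1=\limsup\frac{R(|y|)}{x},$$
where $(x,y)\in\Lambda$, $|y|<1$ and $x\to\infty$.

*Proof.* Choose $\ell_0$ so that every Sturmian factor of length $\ell_0$ contains at least $P$ letters $\mathtt a$ and $P'$ letters $\mathtt b$. In a sequence of least period $P$, a factor of length $P$ determines its position modulo $P$.

Let $\ell\ge\ell_0$. It follows that $w_k=w_{k+x}$ for $i\le k<i+\ell$ if and only if $S(k+x)-S(k)$ has a constant value $m$ for $i\le k\le i+\ell$, with $P\mid m$ and $P'\mid x-m$.

Put $y=x\alpha-m$. The divisibility conditions say that $(x,y)\in\Lambda$. The equation $S(k+x)-S(k)=m$ says that $0\le\{k\alpha+\vartheta\}+y<1$. Equivalently, $|y|<1$ and $k\alpha+\vartheta$ avoids a fixed half-open arc of length $|y|$.

The orbit is dense, so this occurs for some $\ell+1$ consecutive indices exactly when $0,\alpha,\dots,\ell\alpha$ leave an arc longer than $|y|$. By Lemma 1, this means $\ell\le R(|y|)-2$. The constants $\ell_0$ and $2$ do not affect the upper limit. ∎

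The lattice $\Lambda$ contains a nonzero vertical vector. After rescaling the axes it therefore has the same form as $L$, with another irrational number in place of $\alpha$. The convergents of that number give vectors $(Nq_j,\pm\eta_j)\in\Lambda$ with $q_j,\eta_j>0$ and
$$q_{j+1}=a_jq_j+q_{j-1},\qquad\eta_{j-1}=a_j\eta_j+\eta_{j+1},\qquad q_{j+1}\eta_j+q_j\eta_{j+1}=1 .$$
The $a_j$ are the partial quotients belonging to $\Lambda$. In general they differ from those of $\alpha$.

By the best approximation property, a point of $\Lambda$ with $Nq_j\le x<Nq_{j+1}$ has $|y|\ge\eta_j$. Hence
$$\kappa:=N\,(E^*(\mathbf w)-1)=\limsup_{j\to\infty}\frac{R(\eta_j)}{q_j}.\tag{2}$$

Finally, let $I\supseteq J$ be the projections of $L$ and $\Lambda$ on the $y$-axis. The projection is injective on $L$, so $[I:J]=N$. Two subgroups of $\mathbb R$ are *similar* if one is a nonzero real multiple of the other.

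## 3. Quadratic slopes

Let $K$ be a real quadratic field with conjugation $\zeta\mapsto\bar\zeta$, and let $M\subset K$ be a free subgroup of rank two. Fix a unit $\varepsilon>1$ with $\varepsilon M=M$. Define $R_M$ like $R$, using the lattice $\Gamma_M=\{(\bar\zeta,\zeta):\zeta\in M\}$. Put
$$\Phi_M(r)=r\sup_{\zeta\in M\setminus\{0\}}\frac{R_M(r|\zeta|)}{|\bar\zeta|}.$$
The function $R_M$ is nonincreasing and satisfies $R_M(\varepsilon h)=R_M(h)/\varepsilon$. Hence
$$\Phi_M(\varepsilon r)=\Phi_M(r),\qquad \Phi_M(r)\le r\,\Phi_M(1)\ \text{ for } r\ge1.\tag{3}$$

**Lemma 3.** Let $\xi\in K^\times$ satisfy $\xi M\subseteq M$.

(a) If a colouring has $I=\rho M$ and $J=\rho\xi M$ for a real number $\rho$, then $N=|\xi\bar\xi|$ and $\kappa=\Phi_M(|\xi|)$.

(b) If $|\xi\bar\xi|=2^{d-2}$, there is such a colouring on exactly $d$ letters. In particular, $c_d\le\Phi_M(|\xi|)$.

*Proof.* (a) We have $N=[M:\xi M]=|\xi\bar\xi|$. The point of $L$ with $y=\rho\zeta$ has
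$$x=\sigma\bar\zeta+\sigma_1\zeta\tag{4}$$
for real constants $\sigma\neq0$ and $\sigma_1$. Thus $L$ is obtained from $\Gamma_M$ by rescaling the axes and applying a horizontal shear. For $|y|<1$ this gives
$$R(|y|)=|\sigma|R_M(|\zeta|)+O(1),\qquad |x|=|\sigma\bar\zeta|+O(1).$$

By Proposition 2, $E^*-1$ is the upper limit of $R_M(|\zeta|)/|\bar\zeta|$ over $\zeta\in\xi M$ with $|\rho\zeta|<1$ and $|\bar\zeta|\to\infty$. This ratio is invariant under $\zeta\mapsto\zeta/\varepsilon$. So its upper limit equals its supremum over $\xi M\setminus\{0\}$. Multiplying by $|\xi\bar\xi|$ gives the claim.

(b) Choose a basis $\omega_1,\omega_2$ of $M$ such that $2^a\omega_1,2^b\omega_2$ is a basis of $\xi M$. Then $a+b=d-2$. After changing signs, $\omega_1<0<\omega_2$. Take
$$\rho=(\omega_2-\omega_1)^{-1},\qquad\alpha=\rho\omega_2,\qquad P=2^a,\qquad P'=2^b .$$
Then $I=\mathbb Z(\alpha-1)+\mathbb Z\alpha=\rho M$ and $J=\mathbb ZP(\alpha-1)+\mathbb ZP'\alpha=\rho\xi M$. The two periods are realised with $(a+1)+(b+1)=d$ letters. ∎

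**Lemma 4.** We have $\Phi_{\mathbb Z[\tau]}=\varphi$ and $\Phi_{\mathbb Z[\sqrt2]}=\psi$.

*Proof.* Take $\varepsilon=\tau$ or $\varepsilon=\lambda$, respectively, and put $p_i=(\varepsilon^i,(-\varepsilon)^{-i})$. The positive basis $\{p_i,p_{i+1}\}$ of $\Gamma_M$ has height $\varepsilon^{-i}$ and width $(1+\varepsilon)\varepsilon^i$.

For $\varepsilon=\tau$ these bases succeed one another. For $\varepsilon=\lambda$ they alternate with the bases $\{p_i,p_{i-1}+p_i\}$, which have height $\sqrt2\lambda^{-i}$ and width $\lambda^{i+1}$. The product of width and height is always $\tau^2$ in the first case and $2+\sqrt2$ in the second. By Lemma 1(a), $rR_M(r)$ equals $\varphi(r)$ or $\psi(r)$, respectively.

A lattice point $ap_i+bp_{i+1}$ with $\varepsilon^i\le|x|<\varepsilon^{i+1}$ has $b=0$ or $ab<0$. Hence it has $|y|\ge\varepsilon^{-i}$. So the supremum defining $\Phi_M$ is attained at the units, and $\Phi_M(r)=rR_M(r)$. ∎

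Apply Lemma 3(b) to $\xi=(\sqrt2)^{d-2}$, which lies in $\mathbb Z[\sqrt2]$ for all $d$ and in $\mathbb Z[\tau]$ for even $d$. We obtain
$$c_d\le\min(f_d,g_d).\tag{5}$$

## 4. Rigidity below 3.45

**Proposition 5.** If a colouring has $\kappa<C:=3.45$, then one of the following holds:

(i) $a_j=1$ for all large $j$;

(ii) $a_j=2$ for all large $j$, and $I$ is similar to $\mathbb Z[\sqrt2]$.

The proof occupies this section. All indices are assumed sufficiently large.

### Coordinates

Put
$$s_j=\frac{q_{j-1}}{q_j}=[0;a_{j-1},a_{j-2},\dots],\qquad t_j=\frac{\eta_{j+1}}{\eta_j}=[0;a_{j+1},a_{j+2},\dots],$$
$$\mu_j=a_j+s_j+t_j=\frac1{q_j\eta_j}.$$
By (2) and Lemma 1, we can fix for each $j$ a triangle $T_j$ of the chain of $L$ such that
$$X_j:=\frac{Cq_j}{\operatorname{width}T_j}\ge1,\qquad Y_j:=\frac{\eta_j}{\operatorname{height}T_j}\ge1 .$$
We omit the subscript $j$ when it is fixed.

Rescale the axes so that $T_j$ has width and height $1$. After reflecting in the $x$-axis if necessary, its tallest side is $A=(u,1)$ and its widest side is $B=(1,v)$, with $0<u,v<1$. Its positive basis is $\{A,B-A\}$. Since $L$ has covolume $1$,
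$$\mu XY=C(1-uv).\tag{6}$$
In these coordinates,
$$\operatorname{width}T_i\le X\,q_i/q_j,\qquad\operatorname{height}T_i\le Y\,\eta_i/\eta_j.\tag{7}$$

Let $V_k=kB-A=(k-u,\,kv-1)$ and $m=\lfloor1/v\rfloor$. The successors of $T_j$ begin as follows.

* For $1\le k\le m$, the $k$-th successor is $\{B,V_k\}$. It has width $k+1-u$ and height $\max(v,1-kv)$.
* The $(m+1)$-st successor is $\{V_m,V_{m+1}\}$. It has width $2m+1-2u$ and height $\max(1-mv,(m+1)v-1)$.

**Symmetry.** Consider sides up to sign. The successor of a triangle is formed by deleting the tallest side and completing the remaining sides $e_1,e_2$ with the other one of $e_1\pm e_2$. The predecessor is formed in the same way by deleting the widest side. So every argument below has a mirror image, which reverses the order of the indices and exchanges $(s,u,X)$ with $(t,v,Y)$. Only boundedly many predecessors are needed, and they exist for large $j$.

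### The numerical estimates

Suppose that $u\ge b_1-b_2X$ and $v\ge b_3-b_4Y$, where all $b_i\ge0$, $b_1,b_3\le1$, and $u_0:=b_1-b_2\ge0$. For $1\le Y_0\le Y$ we have
$$1-uv\le(1-b_1v)+b_2vX\le X(1-u_0v),$$
$$1-u_0v\le(1-b_3u_0)+b_4u_0Y\le\frac Y{Y_0}\bigl(1-u_0(b_3-b_4Y_0)\bigr).$$
Thus (6) gives
$$\mu Y_0-C(1-z)\le0,\qquad\text{where } z=(b_1-b_2)(b_3-b_4Y_0).\tag{8}$$

We use (8) with $\mu=2+s+t$ and contradict it with the following table. In row (c) we take $Y_0=1.03$, and in all other rows $Y_0=1$. Each expression is affine in $s$ and in $t$ separately, so each row is verified at the four corners of its rectangle.

| | $z$ | $s\in$ | $t\in$ | $\mu Y_0-C(1-z)$ exceeds |
|---|---|---|---|---|
| (a) | $(1-s)(1-t)$ | $[.366,.733]$ | $[.366,.733]$ | $.23$ |
| (b) | $(1-s)(1-t)/2$ | $[.577,.733]$ | $[.577,.733]$ | $.012$ |
| (c) | $(1-s)(1-1.03t)/2$ | $[.366,.733]$ | $[.366,.733]$ | $.009$ |
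| (d) | $.35(1-s)$ | $[.379,.635]$ | $[.379,.423]$ | $.004$ |
| (e) | $(1-s)/4$ | $[.379,.423]$ | $[.577,.635]$ | $.04$ |
| (f) | $2(1-s)/9$ | $[.379,.423]$ | $[.611,.635]$ | $.016$ |
| (g) | $(1-s)(3t-1)/4$ | $[.379,.423]$ | $[.617,.635]$ | $.001$ |
| (h) | $5(1-s)(1-t)/9$ | $[.379,.423]$ | $[.611,.617]$ | $.001$ |

### Step 1. All $a_j$ equal 1 or 2

By (6), $\mu_j<3.45$, so $a_j\le3$. Then $s_j,t_j>1/4$, which gives $a_j\le2$.

Infinite continued fractions $[0;\dots]$ with entries $1$ and $2$ lie in $[\frac{\sqrt3-1}2,\sqrt3-1]\subset(.366,.733)$. Therefore
$$t_j\in(.366,.423)\ \text{ if }a_{j+1}=2,\qquad t_j\in(.577,.733)\ \text{ if }a_{j+1}=1.$$
For large $j$ the same holds for $s_j$, according to the value of $a_{j-1}$.

**In Steps 2–6 we assume $a_j=2$.**

### Step 2. $T_{j+1}$ is the first or second successor of $T_j$

By (7), $T_{j+1}$ has width at most $(2+s)X$ and height at most $tY$. From (6) and Step 1,
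$$uv<.21,\qquad tY<.82,\qquad(2+s)X<3.05\,(1-uv).$$
In particular, $T_{j+1}$ comes after $T_j$. Suppose it comes at least three steps later.

If $v>1/2$, its width is at least $4-3u$. Then $4-3u<3.05(1-u/2)$, so $u>.64$. This contradicts $uv<.21$.

If $v<1/2$, the third successor has width at least $4-u$, and the fourth has width greater than $4$. So $T_{j+1}$ is the third successor and $4-u<3.05(1-uv)$. This gives $u>.95$ and $v<.02$. The height of $T_{j+1}$ is then $1-3v>.82$, a contradiction.

### Step 3. Two types of index

Call $j$ *forward* if $v<1/2$ and $T_{j+1}$ is the second successor of $T_j$. Call $j$ *backward* if $u<1/2$ and $T_{j-1}$ is the second predecessor of $T_j$. Step 2, inequality (7) and symmetry give the following.

* If $j$ is forward, then $3-u\le(2+s)X$ and $v\ge(1-tY)/2$. Otherwise $v\ge1-tY$.
* If $j$ is backward, then $3-v\le(2+t)Y$ and $u\ge(1-sX)/2$. Otherwise $u\ge1-sX$.

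In all cases,
$$u\ge(1-sX)/2,\qquad v\ge(1-tY)/2.\tag{9}$$

By row (a), $j$ has at least one of the two types. If it had both, then
$$(3-u)(3-v)\le(2+s)(2+t)XY=C\Bigl(2+\frac{st}{\mu}\Bigr)(1-uv)<7.5\,(1-uv).$$
But for $0<u,v<1/2$ we have
$$(3-u)(3-v)-7.5(1-uv)=1.5(1-2u)(1-2v)+2.5uv>0 .$$
So $j$ has exactly one type. In particular, a forward index has $u\ge1-sX$, and a backward index has $v\ge1-tY$.

For either type, (8) holds with $z=(1-s)(1-tY_0)/2$. Row (b) shows that **the pattern $1,2,1$ does not occur** in $(a_j)$. Row (c) and symmetry give
$$X<1.03,\qquad Y<1.03 .$$

### Step 4. The pattern $2,1,2$ does not occur

Suppose $a_{j+1}=1$ and $a_{j+2}=2$. Then $t>1/1.423>.702$, and $s<.423$ by Step 3. Now (6) gives $uv<.111$, and (9) gives $u>.28$. So $v<1/2$.

By (7), $T_{j+2}$ has width at most $(3+s)X<3.53$ and height at most $(1-t)Y<.31$. The first two successors have height at least $1/3$, and the fourth has width greater than $4$. So $T_{j+2}$ is the third successor. Its width gives $u>.47$, hence $v<1/4$. Its height is then $1-3v$, which gives $v>.23$.

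If $j$ is forward, then $u\ge1-sX>.56$. If $j$ is backward, then $v\ge1-tY>.245$. In both cases $uv>.115$, a contradiction.

Since $1/1.577<.635$ and $1/2.635>.379$, the absence of $2,1,2$ sharpens Step 1. Whenever $a_j=2$,
$$s,t\in(.379,.423)\cup(.577,.635).$$

### Step 5. If $j$ is forward and $a_{j+1}=2$, then $j+1$ is forward

Row (d) gives $v<.35$. The sides of $T_{j+1}$ are $B,V_2,V_3$, and $V_3$ is the widest.

If $v>1/3$, the tallest side is $B$, so $v_{j+1}=(3v-1)/v<1/7$. But (9) at the index $j+1$ gives $v_{j+1}>(1-.635\cdot1.03)/2>.17$.

Hence $v<1/3$, the tallest side is $V_2$, and
$$u_{j+1}=\frac{2-u_j}{3-u_j},\qquad v_{j+1}=\frac{1-3v_j}{1-2v_j}.\tag{10}$$
Since $u_{j+1}>1/2$, the index $j+1$ is not backward. It is therefore forward.

### Step 6. If $j$ is forward, then $a_{j+1}=2$

Suppose $a_{j+1}=1$. By Steps 3 and 4, $a_{j-1}=2$ and $a_{j+2}=1$. Thus
$$s\in(.379,.423),\qquad t=\frac{1+t_{j+2}}{2+t_{j+2}}\in(.577,.635).$$
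Row (e) gives $v<1/4$, so $m\ge4$. The recurrences give the ratios needed in (7):

| $i$ | $q_i/q_j$ | $\eta_i/\eta_j$ | further condition |
|---|---|---|---|
| $j+2$ | $3+s$ | $1-t$ | none |
| $j+3$ | $5+2s$ | $2t-1$ | none |
| $j+4$ | $8+3s$ | $2-3t$ | $a_{j+3}=1$ |
| $j+5$ | $13+5s$ | $5t-3$ | $a_{j+3}=a_{j+4}=1$ |

*Case $a_{j+3}=2$.* Here $t<.588$, so (9) gives $v>.19$. The height of $T_{j+3}$ is at most $(2t-1)Y<.19<v$. Hence $T_{j+3}$ is at least $m+1$ steps after $T_j$, and its width is at least $9-2u>7$. But $(5+2s)X<7$, a contradiction.

*Case $a_{j+3}=1$.* Here $t>1.577/2.577>.6119$. The triangle $T_{j+2}$ has width less than $4$, so it is at most three steps after $T_j$. Therefore
$$1-3v\le(1-t)Y<.3881\cdot1.03<.4 .$$
Together with row (f), this gives $1/5<v<2/9$. Thus $m=4$, and the chain continues as follows.

* The fifth successor is $\{V_4,V_5\}$, of height $1-4v$.
* The sixth is $\{V_5,V_4+V_5\}$, of width $14-3u$ and height at least $2-9v$.
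* The seventh has width at least $19-4u$.

The width of $T_{j+4}$ is less than $10$, so it is at most five steps after $T_j$. Hence $1-4v\le(2-3t)Y$, and row (g) gives $t<.617$. This forces $a_{j+4}=1$, since otherwise $t_{j+2}>.7$ and $t>.62$.

By (6), $uv<1-2.99/3.45<.134$. So $u<.67$ and $19-4u>16$. The width of $T_{j+5}$ is at most $(13+5s)X<16$, so it is at most six steps after $T_j$. Hence $2-9v\le(5t-3)Y$. This contradicts row (h).

### Step 7. Conclusion

Suppose both $1$ and $2$ occur infinitely often. Take a maximal block of $2$'s sufficiently far out. By the mirror image of Step 6, its first index is not backward, so it is forward. By Step 5 its last index is forward, contradicting Step 6. Thus $(a_j)$ is eventually constant.

Suppose the constant is $2$. By Step 5 the type is eventually constant. By (10) and its mirror image, one of the following relations holds for all large $j$:
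$$v_j=\frac{1-v_{j+1}}{3-2v_{j+1}}\quad\text{(forward)},\qquad v_j=\frac{2-v_{j+1}}{3-v_{j+1}}\quad\text{(backward)}.$$
The right-hand sides define contractions of $[0,\frac12]$ and $[0,1]$, respectively. Iterating shows that $v_j$ equals the fixed point, which is $1-1/\sqrt2$ or $2-\sqrt2$.

The group $I$ is similar to $\mathbb Z+\mathbb Zv_j$, and hence to $\mathbb Z[\sqrt2]$. This proves Proposition 5. ∎

## 5. Proof of Theorem A

Alternative (i) of Proposition 5 determines $J$ up to similarity, but not $I$. We control $I$ through the Lagrange number of $\alpha$,
$$\mathcal L=\limsup\frac1{|xy|},\qquad (x,y)\in L,\ x\to\infty .$$
Write $\mathcal O=\mathbb Z[\tau]$. The classical theorem of Markov and Hurwitz [3] says that $\mathcal L\ge\sqrt8$ unless $I$ is similar to $\mathcal O$.

**Lemma 6.** If $a_j=1$ for all large $j$, then every real $\nu$ with $1<\nu\le\mathcal L$ satisfies
$$\kappa\ge\sqrt5\,\tau^{-3}\,(\nu+2+1/\nu).$$

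*Proof.* Let $(q,\pm\eta)\in L$ be primitive, with $q,\eta>0$ and $q\eta\le1$. We claim that every triangle of width $W$ and height $H$ satisfies
$$\eta W+qH\ge1+q\eta.\tag{11}$$

By reflection, assume the sign is $+$. The linear form $\eta x-qy$ takes integer values on $L$. If its values at two vertices differ by at least $2$, then (11) is immediate. Otherwise two vertices are $p$ and $p+k(q,\eta)$ with $k\ge1$, and the value at the third vertex $p'$ differs from theirs by $1$. Negating the triangle and relabelling if necessary, we may assume that $p-p'=(x,y)$ satisfies $\eta x-qy=1$. Then $W\ge x+q$ and $H\ge-y$, which proves (11).

For large $j$ we have $\eta_{j+1}=\eta_j/\tau$. So for large $q$ there is a $j$, tending to infinity with $q$, such that
$$\beta:=\frac{q\eta_j}{1+q\eta}\in[\tau^{-2},\tau^{-1}].$$
By (11),
$$\eta_jR(\eta_j)\ge \beta(1-\beta)\frac{(1+q\eta)^2}{q\eta}\ge\tau^{-3}\frac{(1+q\eta)^2}{q\eta}.$$
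Let $(q,\pm\eta)$ run through convergents of $\alpha$ with $1/(q\eta)\to\mathcal L$. Since $q_j\eta_j\to1/\sqrt5$, the lemma follows from (2). ∎

**Lemma 7.** Suppose $J$ is similar to $\mathcal O$, $I$ is not, and $N$ is a power of $2$. Then $\mathcal L\ge2\sqrt5$.

*Proof.* Rescale $J$ to $\mathcal O$, and then multiply $I$ by a suitable power of $2$. This gives $I=\rho M$, where $M\subseteq\mathcal O$, $M\not\subseteq2\mathcal O$, and $[\mathcal O:M]=2^k$ with $k\ge1$. Hence $M=\mathbb Z\gamma+2^k\mathcal O$ for some $\gamma\notin2\mathcal O$.

We claim that $M$ contains some $\zeta\ne0$ with $|\zeta\bar\zeta|\le2^{k-1}$.

The prime $2$ is inert in $\mathcal O$. So $\gamma$ defines an element of the group
$$G_k=(\mathcal O/2^k\mathcal O)^\times/(\mathbb Z/2^k\mathbb Z)^\times,$$
which has order $3\cdot2^{k-1}$. Every element of $\mathcal O$ with the same class as $\gamma$ lies in $M$.

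We have $\tau^n=F_n\tau+F_{n-1}$, where the $F_n$ are the Fibonacci numbers. So the order of $\tau$ in $G_k$ is the least $n\ge1$ with $2^k\mid F_n$. This is $3$ for $k=1$, is $6$ for $k=2$, and is $3\cdot2^{k-2}$ for $k\ge3$ (see [9]).

* If $k\le2$, then $\tau$ generates $G_k$, so $M$ contains a unit.
* If $k=3$, then $M+4\mathcal O$ contains a unit by the previous case. Twice this unit lies in $M$ and has norm $\pm4$.
* If $k\ge4$, then $\tau$ generates a subgroup of index $2$. Its elements have norm $\pm1$ modulo $8$, so $\sqrt5$ represents the other coset. Hence $M$ contains an element of norm $\pm1$ or $\pm5$.

This proves the claim.

The lattice $\Gamma_M$ has covolume $2^k\sqrt5$, so $|\sigma\rho|=1/(2^k\sqrt5)$ in the notation of (4). Let $\varepsilon>1$ be a unit preserving $M$. The points of $L$ corresponding to $\varepsilon^{-i}\zeta$ satisfy $|x|\to\infty$ and
$$|xy|\to|\sigma\rho\,\zeta\bar\zeta|\le\frac1{2\sqrt5}.$$
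Thus $\mathcal L\ge2\sqrt5$. ∎

**Proposition 8.** Every colouring has $\kappa\ge\tau^2$. If $\kappa<3.45$ and $N=2^{d-2}$, then $\kappa\in\{f_d,g_d\}$.

*Proof.* We may assume $\kappa<3.45$ and apply Proposition 5. Note that $J=\eta_j(\mathbb Z+\mathbb Zt_j)$.

In case (ii), both $I$ and $J$ are similar to $\mathbb Z[\sqrt2]$. So $I=\rho\mathbb Z[\sqrt2]$ and $J=\xi I$ with $\xi\in\mathbb Z[\sqrt2]$. Lemmas 3 and 4 give $\kappa=\psi(|\xi|)\ge2+\sqrt2$. If $N=2^{d-2}$, then $\xi$ is a unit times $(\sqrt2)^{d-2}$, because $(\sqrt2)$ is the only prime above $2$. Hence $\kappa=g_d$.

In case (i), $J$ is similar to $\mathcal O$. If $I$ is also similar to $\mathcal O$, then in the same way $\kappa=\varphi(|\xi|)\ge\tau^2$ for some $\xi\in\mathcal O$ of norm $\pm N$. Since $2$ is inert, $N=2^{d-2}$ forces $d$ to be even and $\xi$ to be a unit times $2^{(d-2)/2}$. Hence $\kappa=f_d$.

Finally, suppose in case (i) that $I$ is not similar to $\mathcal O$. Lemma 6 with $\nu=\sqrt8$ gives $\kappa>2.73>\tau^2$. If $N$ were a power of $2$, Lemma 7 would allow $\nu=2\sqrt5$. That gives $\kappa>3.53$, contrary to our assumption. ∎

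*Proof of Theorem A.* By (5), it suffices to prove the following. If a balanced sequence $\mathbf w$ on at most $d$ letters has $2^{d-2}(E^*(\mathbf w)-1)<3.45$, then this quantity is at least $\min(f_d,g_d)$.

Replace $\mathbf w$ by a uniformly recurrent sequence in its orbit closure. This preserves balance and does not increase $E^*$. The new sequence is aperiodic because $E^*$ is finite. By Hubert's theorem we may take it to be a colouring.

If $N\ne2^{d-2}$, then (1) and Proposition 8 give
$$2^{d-2}(E^*-1)\ge\tfrac43\kappa\ge\tfrac43\tau^2>3.49,$$
a contradiction. So $N=2^{d-2}$, and Proposition 8 gives $2^{d-2}(E^*-1)=\kappa\in\{f_d,g_d\}$. ∎

## 6. Proof of Theorem B

In $\mathbb Z[\tau]$ and $\mathbb Z[\sqrt2]$, an element of norm $\pm2^{d-2}$ is unique up to units. When $2$ splits there are many such elements, and for large $d$ we can choose one with $|\xi|$ just above a unit.

**Lemma 9.** Let $D\equiv1\pmod8$ be a positive nonsquare. Let $M\subset K=\mathbb Q(\sqrt D)$ be a free subgroup of rank two with $\sqrt D\,M\subseteq M$. Then
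$$\limsup_{d\text{ even}}c_d\le\Phi_M(1).$$
If $D$ is prime, the same bound holds for the upper limit over all $d$.

*Proof.* Write $D=l^2D_0$ with $D_0$ squarefree. Then $l$ is odd, $D_0\equiv1\pmod 8$, and $\mathbb Z[\sqrt D]=\mathbb Z+2l\mathcal O_K$. Also $2\mathcal O_K=\mathfrak p\bar{\mathfrak p}$ with $\mathfrak p\ne\bar{\mathfrak p}$.

Some power $\mathfrak p^h$, with $h\ge1$, has a generator $\pi_0\equiv1\pmod l$. If $D$ is prime, then $l=1$ and the class number of $K$ is odd by genus theory. In that case we take $h$ odd.

Put $\pi=2\pi_0\in\mathbb Z[\sqrt D]$ and $k=h+2$. Then $\pi M\subseteq M$ and $|\pi\bar\pi|=2^k$. Write
$$|\pi|=2^{k/2}\theta,\qquad\theta=|\pi/\bar\pi|^{1/2}.$$
No nonzero power of $\pi/\bar\pi$ is a unit, so $\log\theta/\log\varepsilon$ is irrational.

Fix $\delta>0$. Orbits of irrational rotations are dense, so there is an $i_0$ with the following property. For every $r>0$, the condition
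$$r\theta^i\in[1,1+\delta]\,\varepsilon^{\mathbb Z}$$
holds for some even $i\in[0,i_0]$ and for some odd $i\in[0,i_0]$.

Let $n=d-2\ge ki_0$, and suppose that $n$ is even or $k$ is odd. Take $r=2^{n/2}$ and choose such an $i$ with $i\equiv n\pmod2$. Then $n-ki$ is even and nonnegative. The element
$$\xi=2^{(n-ki)/2}\pi^i$$
satisfies $\xi M\subseteq M$, $|\xi\bar\xi|=2^n$ and $|\xi|=2^{n/2}\theta^i$. Lemma 3(b) and (3) give $c_d\le(1+\delta)\Phi_M(1)$. ∎

To compute $\Phi_M(1)$ for $M=\mathbb Z+\mathbb Z\alpha$, take $P=P'=1$, so that $\Lambda=L$. Two consecutive convergents form a positive basis, so $R(\eta_j)=q_j+q_{j+1}$ by Lemma 1(a). Lemma 3(a) and (2) now give
$$\Phi_M(1)=1+\limsup_{j\to\infty}\,[a_j;a_{j-1},a_{j-2},\dots].\tag{12}$$
This is the known formula for Sturmian sequences. Cassaigne [2] studied the values of this upper limit, and the second word below comes from his list of its smallest values.

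For each of the following words, let the period of the continued fraction of $\alpha$ be the reversal of the word. The matrix shown is the product of the matrices $\left(\begin{smallmatrix}b&1\\1&0\end{smallmatrix}\right)$ over the letters $b$ of the word.

| word | matrix | $D$ | periodic continued fraction of the word |
|---|---|---|---|
| $2,1,1,1,1,2,1,1,2$ | $\left(\begin{smallmatrix}209&81\\80&31\end{smallmatrix}\right)$ | $120^2+1=14401$ | $(89+\sqrt D)/80$ |
| $2,1,1,2,2,2,1,1,2,1,1$ | $\left(\begin{smallmatrix}1117&649\\432&251\end{smallmatrix}\right)$ | $684^2+1=467857$ | $(433+\sqrt D)/432$ |

The matrices have determinant $-1$ and traces $240$ and $1368$. Reversing a word transposes its matrix. So $M$ is preserved by the eigenvalue $120+\sqrt D$ or $684+\sqrt D$, respectively, and hence $\sqrt D\,M\subseteq M$.

Each word has the largest periodic continued fraction among its cyclic shifts, as a comparison of the first five entries shows. By (12), $\Phi_M(1)$ is $1$ plus the number in the last column.

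Both values of $D$ are congruent to $1$ modulo $8$, and $14401$ is prime. Theorem B follows from Lemma 9. ∎

## 7. Proof of Corollary C

Write $\{\cdot\}$ for the fractional part and put $\omega=\log_\lambda\sqrt2=0.393\ldots$. The definitions give
$$f_{2m+2}=\tau^{2+\{m\log_\tau2\}},\qquad g_{n+2}=(2+\sqrt2)\,\lambda^{\min(\{n\omega\},\,\{(n-1)\omega\})}.$$
The numbers $\log_\tau2$ and $\omega$ are irrational. So $\{m\log_\tau 2\}$ is equidistributed, and so is $\{n\omega\}$ along odd $n$.

1. We have $g_d\ge2+\sqrt2$ and $2+\sqrt2<3.45$. So Theorem A gives $c_d=f_d$ whenever $f_d\le2+\sqrt2$. These $d$ have density $\log_\tau(2+\sqrt2)-2=0.551\ldots$ among even integers. Theorem B gives $c_d<f_d$ for all large even $d$ with $f_d\ge3.586$. These $d$ have density $3-\log_\tau3.586=0.346\ldots$.

2. Theorem A gives $c_d=g_d$ for odd $d$ with $g_d\le3.45$. This condition places $\{n\omega\}$ in one of two disjoint intervals, of total length $2\log_\lambda\bigl(3.45/(2+\sqrt2)\bigr)=0.0236\ldots$.

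3. The bounds follow from Theorem A, since $f_d\ge\tau^2$ and $2+\sqrt2\le g_d<(2+\sqrt2)\lambda/\sqrt2=3+2\sqrt2$. By equidistribution, $f_d$ tends to $\tau^2$ along a sequence of even $d$, and $g_d$ tends to $2+\sqrt2$ along a sequence of odd $d$.

4. This follows directly from Theorems A and B. ∎

Theorem A agrees with the computations of [6]. It recovers their values for $d=2,3,4,8$. For $d=5,6,7,9,10$ their values give $c_d\approx4,\ 3.837,\ 4.510,\ 4.223,\ 3.738$, and each of these lies between $3.45$ and $\min(f_d,g_d)$.
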